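\documentclass[12pt,oneside]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\cO}{\mathcal O}
\newcommand{\DB}{\underline{\Omega}_X^0}
\newcommand{\dt}{\otimes^{\mathbb L}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Length}{length}

\title{Reider-type theorems on normal surfaces via slope stability}
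\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the vanishing theorem of Larsen and Tenie for adjoint sheaves on normal projective surfaces, under the same hypotheses, in every characteristic, and including the Du Bois variant. In place of Bridgeland stability, we apply the Bogomolov inequality to one torsion-free sheaf of rank two and to its two Harder--Narasimhan factors. The argument also lowers the power of an ample line bundle needed to separate a subscheme of length $l$ from roughly $4l/3$ to $l+\lfloor C_X\rfloor+2$, where $C_X$ is the constant in that inequality.
\end{abstract}

\maketitle

\section{Introduction}

For an ample line bundle $L$ on a smooth complex projective surface $X$, Fujita's conjecture asks that $\omega_X\otimes L^{\otimes 3}$ be globally generated and that $\omega_X\otimes L^{\otimes 4}$ be very ample. Both statements follow from Reider's theorem \cite{Rei}, which rests on Bogomolov's inequality for vector bundles of rank two. Arcara and Bertram \cite{AB} recast Reider's argument in terms of Bridgeland stability. Combining their approach with Langer's stability conditions \cite{Lan24}, Larsen and Tenie \cite{LT} obtained a vanishing theorem on every normal projective surface, in any characteristic and with no Cartier assumption on $K_X$. Our purpose is to prove their theorem using only slope stability of sheaves.

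\begin{remark}
On smooth complex surfaces, Reider's theorem was extended to subschemes of higher length in \cite{BFS}, \cite{BS}. Results on normal surfaces, under different hypotheses, appear in \cite{Sak}, \cite{Lan01}, \cite{Eno}. On smooth surfaces in positive characteristic, Ye and Zhu \cite[Section 3]{YZ} recently treated subschemes of length at most two by the classical method, using a Bogomolov inequality with a correction term. We know of no proof of the full theorem other than the one in \cite{LT}.
\end{remark}

We turn to the statements. Throughout, $X$ is a normal projective surface over an algebraically closed field, $L$ is an ample line bundle with $H:=c_1(L)$, and $Z\subset X$ is a finite (possibly empty) subscheme of length $l_Z$. As in \cite{LT}, $C_X\ge 0$ is any constant for which the Bogomolov inequality \eqref{eq:bog} holds on $X$.

\begin{theorem}[{\cite[Theorem 1.2]{LT}}]\label{thm:omega}
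Write $l_Z=l_1+l_2$ with $l_1,l_2$ nonnegative integers, and assume that
\begin{equation}\label{eq:hyp}\tag{$*$}
\begin{gathered}
H^2>4(C_X+l_1+l_2),\qquad H^2\ge (C_X+2l_2+1)^2,\\
H\cdot C\ge \max\bigl(2(C_X+2l_1),\,C_X+2l_2+1\bigr)\quad\text{for every curve } C\subset X.
\end{gathered}
\end{equation}
Then $H^1(X,\omega_X\dt L\otimes I_Z)=0$, and $H^0(\omega_X\otimes L)\to H^0(\omega_X\otimes L\otimes\cO_Z)$ is onto.
\end{theorem}

The first inequality of \eqref{eq:hyp} is written in \cite{LT} as $H^2\ge 4(C_X+l_1+l_2)+\epsilon$. Over $\mathbb C$ there is a companion statement for the dual $\omega_X^{DB}:=\RHom(\DB,\omega_X)$ of the zeroth Du Bois complex.

\begin{theorem}[{\cite[Theorem 1.12]{LT}}]\label{thm:DB}
Let $X$ be complex. If \eqref{eq:hyp} holds for nonnegative integers with $l_1+l_2=l_Z+\Length\mc H^1(\DB)$, then the conclusions of Theorem \ref{thm:omega} hold with $\omega_X^{DB}$ in place of $\omega_X$.
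\end{theorem}

Both are cases of the main technical result \cite[Theorem 4.7]{LT}, which asserts that $\Hom(L\otimes I_Z,F)=0$ for a class of two-term complexes $F$, said to be of type $O$. We prove it in full as Theorem \ref{thm:main}. The proof also yields a better Fujita-type bound.

\begin{corollary}\label{cor:fujita}
For every integer $a>C_X+l_Z+1$ we have $H^1(X,\omega_X\dt L^{\otimes a}\otimes I_Z)=0$, and $H^0(\omega_X\otimes L^{\otimes a})\to H^0(\omega_X\otimes L^{\otimes a}\otimes\cO_Z)$ is onto. If $X$ is complex, the same is true of $\omega_X^{DB}$ for $a>C_X+l_Z+\Length\mc H^1(\DB)+1$.
\end{corollary}

\begin{remark}
The bound of \cite[Corollary 1.5]{LT} is at least $\frac43(C_X+l_Z)+\frac23$; see Remark \ref{rem:compare}. For $C_X=0$ ours reads $a\ge l_Z+2$, as in the smooth complex case \cite{BFS}, \cite{BS}. Collinear points in $\mathbb P^2$ show that this is sharp.
\end{remark}

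The proof has three steps. First, a nonzero morphism $L\otimes I_Z\to F$ restricts to a nonsplit extension
\[0\to\cO_X\to E\to L\otimes I_W\to 0\]
for some $W\supset Z$ of controlled length. Second, the Bogomolov inequality forces $E$ to be unstable, and the section of $E$ cuts out a curve $D$ in the destabilizing quotient. Third, the Hodge index theorem bounds $H\cdot D$, contradicting \eqref{eq:hyp}.

The last two steps are the classical method of Mumford \cite{Mum} and Reider \cite{Rei}; see \cite[\S\S3--4]{Laz}, and \cite[Theorem 3.1]{YZ} for the version closest to ours. The first is a one-step form of \cite[Proposition 4.2]{LT}. Our contribution is to observe that these steps suffice. The classical proofs make $E$ locally free, by a Cayley--Bacharach argument or by blowing up. This can be skipped, since \eqref{eq:bog} applies to torsion-free sheaves on $X$ itself, and then the singularities need no separate treatment. In comparison with \cite{LT}, we do without the construction of stability conditions, the analysis of images in a tilted heart, the two stability estimates for $F$ and $L\otimes I_Z$, the perturbation of the polarization, and the transfer of points from $Z$ to $F$. Beyond the inequality defining $C_X$, the proof of Theorem \ref{thm:main} uses only Riemann--Roch and the Hodge index theorem. No result of \cite{LT} is assumed.

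\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} states the facts we quote. Section \ref{sec:slope} contains the first two steps above. In Section \ref{sec:proofs} we carry out the third and deduce the results of this introduction by duality.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bogomolov inequality on normal surfaces}
We use Mumford's $\mathbb Q$-valued intersection product of Weil divisors. Since $L$ is an ample line bundle, $H^2$ is a positive integer, as is $H\cdot D$ for each nonzero effective Weil divisor $D$. The Hodge index theorem on a resolution gives
\begin{equation}\label{eq:hodge}
D^2\le (H\cdot D)^2/H^2
\end{equation}
for all Weil divisors $D$; see \cite[Section 1]{Lan24}.

For a coherent sheaf $E$, the Weil divisor class $c_1(E)$ is computed on the smooth locus, and the number $\Ch_2(E)$ is defined by the Riemann--Roch formula
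\[\chi(E)=\Ch_2(E)-\tfrac12\,c_1(E)\cdot K_X+\rk(E)\,\chi(\cO_X).\]
Thus $c_1$ and $\Ch_2$ are additive in short exact sequences, and $\Ch_2$ of a sheaf of finite length is its length. For line bundles, $\Ch_2=\frac12c_1^2$ as usual \cite[Section 2]{Lan24}.

A torsion-free sheaf is \emph{semistable} if no nonzero subsheaf has larger slope $H\cdot c_1/\rk$. In rank one this is automatic. The defining property of $C_X$ is that
\begin{equation}\label{eq:bog}
2\Ch_2(E)\le \frac{c_1(E)^2}{r}+rC_X
\end{equation}
for every semistable torsion-free sheaf $E$ of rank $r\ge1$. Such a constant always exists \cite[Theorem 0.1]{Lan24}, and one may take $C_X=0$ on a complex surface with at worst rational double points. We need \eqref{eq:bog} only for $r=1,2$.

\subsection{Duality and Du Bois complexes}\label{sec:duality}
This subsection is used only to pass from Theorem \ref{thm:main} to the statements of the introduction. A normal surface is Cohen--Macaulay, so Grothendieck duality \cite[Chapters III and V]{Har} takes the following form. The functor $\RHom(-,\omega_X)$ is an involution of $D^b(X)$ exchanging $\cO_X$ and $\omega_X$. It takes a sheaf of finite length to a sheaf of the same length placed in degree $2$. For a bounded above complex $M$ with coherent cohomology,
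\begin{equation}\label{eq:serre}
H^1(X,M)^*\cong\Hom(M,\omega_X[1]).
\end{equation}

If $X$ is complex, the Du Bois complex $\DB\in D^b(X)$ comes with a morphism $\cO_X\to\DB$ that is an isomorphism on the smooth locus \cite{DB}. By the theorem of Kov\'acs and Schwede \cite[Theorem 3.3]{KS}, the dual morphism $\omega_X^{DB}\to\omega_X$ is injective on cohomology sheaves. Hence $\omega_X^{DB}$ is a subsheaf of $\omega_X$ of finite colength.

\section{Slope stability}\label{sec:slope}

Here we turn a morphism into an extension of sheaves, and an extension into a curve.

\subsection{Objects of type $O$}

\begin{definition}[{cf.\ \cite[Definition 3.1]{LT}}]
An object $F\in D^b(X)$ is \emph{of type $O$} if it fits in an exact triangle
\begin{equation}\label{eq:triangle}
\cO_X[1]\to F\to T\xrightarrow{+1}
\end{equation}
with $T=\mc H^0(F)$ a sheaf of finite length $l_T$, and $\Hom(\cO_p,F)=0$ for all closed points $p$.
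\end{definition}

In \cite{LT}, $T$ is also required to be the structure sheaf of a subscheme; we will not need this.

\begin{proposition}\label{prop:reduce}
If $F$ is of type $O$ and $\Hom(L\otimes I_Z,F)\ne0$, then $\Ext^1(L\otimes I_W,\cO_X)\neq0$ for some finite subscheme $W\supset Z$ of length $l_W\le l_Z+l_T$.
\end{proposition}

\begin{proof}
Let $f\colon L\otimes I_Z\to F$ be nonzero, and write the kernel of the map of sheaves $L\otimes I_Z\to F\to T$ as $L\otimes I_W$. The quotient $N:=(L\otimes I_Z)/(L\otimes I_W)$ embeds in $T$, so $l_W\le l_Z+l_T$. Since $N$ is an iterated extension of sheaves $\cO_p$, we have $\Hom(N,F)=0$, and so the restriction of $f$ to $L\otimes I_W$ is nonzero. Its composition with $F\to T$ vanishes, so by \eqref{eq:triangle} it lifts to a nonzero morphism $L\otimes I_W\to\cO_X[1]$.
\end{proof}

\subsection{The destabilizing quotient}

\begin{proposition}\label{prop:curve}
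Let $W$ be a finite subscheme with $H^2>4(C_X+l_W)$ and $\Ext^1(L\otimes I_W,\cO_X)\ne0$. Then there is a nonzero effective Weil divisor $D$ such that
\[H\cdot D<\tfrac12H^2\qquad\text{and}\qquad H\cdot D-D^2\le C_X+l_W.\]
\end{proposition}

\begin{proof}
Take a nonsplit extension $0\to\cO_X\to E\to L\otimes I_W\to0$. The sheaf $E$ is torsion-free of rank two, with $c_1(E)=H$ and
\[2\Ch_2(E)=H^2-2l_W>\tfrac12H^2+2C_X.\]
By \eqref{eq:bog} it is not semistable. Saturating a destabilizing subsheaf, we get an exact sequence
\[0\to A\to E\to B\to0\]
with $A$ and $B$ torsion-free of rank one and $H\cdot c_1(B)<\frac12H^2$.

Let $s$ be the composition $\cO_X\to E\to B$. If $s$ were zero, $B$ would be a rank one quotient of $L\otimes I_W$, hence isomorphic to it, and we would have $H\cdot c_1(B)=H^2$. So $s\neq0$. As $X$ is normal, $s$ identifies $B^{**}$ with $\cO_X(D)$, where $D\ge0$ is its divisor of zeros, and
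\[\cO_X\overset{s}{\hookrightarrow} B\subset \cO_X(D),\qquad c_1(B)=D,\qquad c_1(A)=H-D.\]
If $D$ were zero, $s$ would be an isomorphism and $E\to B$ would split the extension. So $D\ne0$. Finally, \eqref{eq:bog} applied to $A$ and $B$ gives
\[H^2-2l_W=2\Ch_2(A)+2\Ch_2(B)\le (H-D)^2+D^2+2C_X,\]
that is, $H\cdot D-D^2\le C_X+l_W$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The two propositions combine into a Reider-type statement.

\begin{theorem}\label{thm:reider}
Let $F$ be of type $O$ and put $n:=C_X+l_Z+l_T$. If $H^2>4n$ and $\Hom(L\otimes I_Z,F)\ne0$, then there is a nonzero effective Weil divisor $D$ with
\[H\cdot D\le D^2+n\qquad\text{and}\qquad H\cdot D<2n.\]
If moreover $H^2>(n+1)^2$, then $H\cdot D<n+1$ and $D^2<1$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:reduce} and \ref{prop:curve} give an effective $D$ whose degree $d:=H\cdot D$ satisfies $0<d<\frac12H^2$ and $d-D^2\le n$. Put $\varphi(x):=x-x^2/H^2$. By \eqref{eq:hodge},
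\[d/2<\varphi(d)\le d-D^2\le n,\]
so $d<2n$. If $H^2>(n+1)^2$, then $\varphi(n+1)>n\ge\varphi(d)$. As $\varphi$ is increasing on $[0,d]$, this forces $d<n+1$, and then $D^2\le d^2/H^2<1$.
\end{proof}

The main theorem of \cite{LT} follows by comparing $l_1$ with $l_2$.

\begin{theorem}[{\cite[Theorem 4.7]{LT}}]\label{thm:main}
Let $F$ be of type $O$. If \eqref{eq:hyp} holds for nonnegative integers with $l_1+l_2=l_Z+l_T$, then
\[\Hom(L\otimes I_Z,F)=0.\]
\end{theorem}

\begin{proof}
Suppose not, and let $n=C_X+l_1+l_2$ and $D$ be as in Theorem \ref{thm:reider}. If $l_1\ge l_2$, then
\[H\cdot D<2n\le 2(C_X+2l_1).\]
If $l_1<l_2$, then $H^2\ge(C_X+2l_2+1)^2>(n+1)^2$, and so
\[H\cdot D<n+1<C_X+2l_2+1.\]
In either case, any component of $D$ violates \eqref{eq:hyp}.
\end{proof}

It remains to translate this into a statement about adjoint sheaves. The duality argument is that of \cite[Propositions 2.4, 4.1 and 4.5]{LT}, arranged to cover $\omega_X$ and $\omega_X^{DB}$ at once.

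\begin{proposition}\label{prop:dual}
Let $\mc K\subset\omega_X$ be a coherent subsheaf of finite colength. Then $F:=\RHom(\mc K,\omega_X)[1]$ is of type $O$, with $l_T=\Length(\omega_X/\mc K)$. If $\Hom(L\otimes I_Z,F)=0$, then $H^1(X,\mc K\dt L\otimes I_Z)=0$ and $H^0(\mc K\otimes L)\to H^0(\mc K\otimes L\otimes\cO_Z)$ is onto.
\end{proposition}

\begin{proof}
Dualizing $0\to\mc K\to\omega_X\to\omega_X/\mc K\to0$ gives a triangle \eqref{eq:triangle} in which $T$ has the same length as $\omega_X/\mc K$. By \eqref{eq:serre} and tensor--Hom adjunction, every coherent sheaf $G$ satisfies
\begin{equation}\label{eq:adj}
H^1(X,\mc K\dt G)^*\cong\Hom(\mc K\dt G,\omega_X[1])\cong\Hom(G,F).
\end{equation}
If $G$ has finite length, the cohomology sheaves of $\mc K\dt G$ have finite support and lie in degrees $\le0$. In that case
\[H^1(X,\mc K\dt G)=0\qquad\text{and}\qquad H^0(X,\mc K\dt G)=H^0(\mc K\otimes G).\]
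Taking $G=\cO_p$ gives $\Hom(\cO_p,F)=0$, so $F$ is of type $O$. Taking $G=L\otimes\cO_Z$, the ideal sequence of $Z$ yields an exact sequence
\[H^0(\mc K\otimes L)\to H^0(\mc K\otimes L\otimes\cO_Z)\to H^1(X,\mc K\dt L\otimes I_Z),\]
whose last term is dual to $\Hom(L\otimes I_Z,F)$ by \eqref{eq:adj}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:omega} and \ref{thm:DB}]
Apply Theorem \ref{thm:main} and Proposition \ref{prop:dual} with $\mc K=\omega_X$ and $\mc K=\omega_X^{DB}$. In the first case $l_T=0$. In the second, $F=\DB[1]$ by biduality, so $l_T=\Length\mc H^1(\DB)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fujita}]
Let $F$ be any object of type $O$, let $n=C_X+l_Z+l_T$, and let $a>n+1$. Then $(aH)^2>(n+1)^2\ge4n$, and $aH\cdot D>n+1$ for every nonzero effective $D$. Theorem \ref{thm:reider}, applied to $L^{\otimes a}$, shows that $\Hom(L^{\otimes a}\otimes I_Z,F)=0$. Now use Proposition \ref{prop:dual} as before.
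\end{proof}

We end by checking that the Fujita-type and Reider-type statements of \cite{LT} are recovered as well. Nothing above depends on these two remarks.

\begin{remark}\label{rem:compare}
Put $l=l_Z+l_T$ and $n=C_X+l$. In \cite[Corollary 4.9]{LT}, the vanishing of $\Hom(L^{\otimes a}\otimes I_Z,F)$ is stated for integers $a\ge m'$, where
\[m'=\min_{l_1+l_2=l}\max\bigl(2(C_X+2l_1),\,C_X+2l_2+1\bigr),\]
except that $m'=3$ when $(C_X,l)=(1,0)$. Averaging the two entries with weights $\frac13$ and $\frac23$ gives $m'\ge(4n+2)/3$, which exceeds $n+1$ if $n>1$. If $n=1$, then $m'=3$. If $0<n<1$, then $m'=n+1$ is not an integer. So for $n>0$, every integer $a\ge m'$ satisfies $a>n+1$ and is covered by the preceding proof. For $n=0$, Theorem \ref{thm:main} applies to every ample line bundle.
\end{remark}

\begin{remark}
Theorem \ref{thm:reider} gives the inequalities of \cite[Theorem 4.10]{LT} without rounding $l_Z+l_T$ up to an even number. That theorem also asserts that $D$ contains $\supp Z\cup\supp T$ when the pair $(Z,F)$ is minimal among those admitting a nonzero morphism. To see this, keep the notation of Section \ref{sec:slope} and take a point $p\notin\supp D$. Let $Z'$ and $W'$ be obtained from $Z$ and $W$ by deleting the part supported at $p$, and let $F':=\Cone(F\to T_p)[-1]$, which is again of type $O$. It suffices to show that $\Hom(L\otimes I_{Z'},F')\ne0$.

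The extension $E$ is pulled back from $0\to\cO_X\to B\to\coker s\to0$ along a map $L\otimes I_W\to\coker s$. Since $\coker s$ is supported on $D$, this map extends to $L\otimes I_{W'}$. We obtain a morphism $g\colon L\otimes I_{W'}\to\cO_X[1]\to F$ that agrees with $f$ on $L\otimes I_W$. The two then agree on $L\otimes(I_Z\cap I_{W'})$, because sheaves of finite length have no nonzero maps to $F$. As $I_Z+I_{W'}=I_{Z'}$, they glue to a nonzero morphism $L\otimes I_{Z'}\to F$. Its composition with $F\to T_p$ vanishes on $L\otimes I_{W'}$, which equals $L\otimes I_{Z'}$ near $p$. That composition is therefore zero, and the morphism lifts to $F'$.
\end{remark}

\end{document}
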